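\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mthm}{Main Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\di}[1]{\langle #1\rangle}

\begin{document}

\title{The order of the Lebesgue constant of a planar convex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute constants, the $L^1$ norm of the Dirichlet kernel of the lattice points in an arbitrary bounded convex subset of the plane. It is comparable to the least cost of covering these points by ellipses lying well inside the set, where $n$ translates of one ellipse cost $\sqrt n$. It is also comparable to an explicit integral without oscillation. No smoothness, curvature or Diophantine hypothesis is made.
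\end{abstract}

\maketitle

\section{Introduction}

The Lebesgue constant of a set of frequencies is the norm, on continuous functions, of the corresponding partial sum operator. For a convex set in the plane it depends both on the shape of the set and on its position relative to the lattice. Its order has been known only for special families of sets. Here we find it for all of them.

\subsection{Background}

Let $K\subset\R^2$ be a bounded open convex set such that $A=K\cap\Z^2$ is not empty. Openness is no restriction, since the lattice points of any bounded convex set are those of an open one. With $e(t)=e^{2\pi it}$ and $\T=\R/\Z$, put
$$D(x)=\sum_{k\in A}e(k\cdot x),\qquad L(K)=\int_{\T^2}|D(x)|\,dx .$$
We compare $L(K)$ with two quantities. The first is geometric.

\begin{definition}
A closed ellipse is {\bf admissible} if its dilate by $2$ about its center is contained in $K$. Given a finite covering of $A$ by admissible ellipses, sort the ellipses into classes of translates. If the classes have $n_1,\ldots,n_r$ members, the {\bf cost} of the covering is $\sqrt{n_1}+\dots+\sqrt{n_r}$. We denote the least possible cost by $N(K)$.
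\end{definition}

\begin{example}
The lattice points of $(0,n)^2$ can be covered by $O(\log^2n)$ admissible ellipses. In a disc of radius $n$, those within distance $1$ of the boundary can be covered by $O(n)$ equal small discs, and the rest by $O(\sqrt n)$ ellipses. The total cost is $O(\sqrt n)$. For $\{(s,t):t^2<s<n^2\}$ one can use $O(n)$ translates of a thin horizontal ellipse of each dyadic length, at a cost $O(\sqrt n\log n)$.
\end{example}

The second quantity depends only on $A$. Let $\di t$ be the distance from $t$ to $\Z$. For $k\in A$ set
$$Q_k=\{m\in\Z^2: k\pm m\in A\},\qquad B_k=\{x\in\T^2:\di{m\cdot x}\le\tfrac18\text{ for all }m\in Q_k\},$$
and let
$$G(x)=\Big(\sum_{k\in A}\#Q_k\,\mathbf 1_{B_k}(x)\Big)^{1/2}.$$

\begin{mthm}
There is an absolute constant $C$ such that, for every $K$ as above, any two of the numbers
$$L(K),\qquad N(K),\qquad \int_{\T^2}G(x)\,dx$$
differ by a factor of at most $C$.
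\end{mthm}

\begin{remark}
The proof uses the dimension in an essential way, notably in Lemma \ref{fourth} and Claim \ref{overlap}. We make no claim about three or more variables.
\end{remark}

Most earlier work concerns the dilates $nK$ of a fixed set; see the survey \cite{Li}. Yudin \cite{Yu75,Yu79} showed that $L(nK)$ lies between constant multiples of $\log^2n$ and $\sqrt n$. The first order is attained by polygons (Belinsky, Podkorytov) and the second by the disc (Il'in, Babenko). Podkorytov \cite{Po} constructed convex sets with intermediate growth. This leaves the problem of finding the order for a given convex set.

For polygons, the finer behavior of $L(nK)$ was studied by Nazarov and Podkorytov \cite{NP}. Estimates that are uniform in the polygon are due to A. Yudin and V. Yudin \cite{YY} and to Kolomoitsev and Lomako \cite{KL}. Their upper bounds contain the number of sides as a factor, and the known lower bounds do not match them. Yudin \cite{Yu01} also bounded the $L^1$ norm of a polynomial with spectrum in a strictly convex domain from below, in terms of its coefficients on the boundary. We know of no earlier estimate that is two-sided for all convex sets.

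\subsection{Methods}

In Section \ref{prelim} we cut $A$ into pieces modeled on Macbeath regions and normalize them by John ellipses \cite{Jo}. Such coverings go back to \cite{ELR}, and related decompositions are used for Paley--Wiener spaces by Bampouras and Perfekt \cite{BP}. The upper bound for $L(K)$ then follows from the classical Carlson--Beurling argument.

The main work is the lower bound. In Section \ref{extremal} we sort the pieces, as cheaply as possible, into isolated pieces, blocks of pieces sharing a lattice direction, and a remainder. Minimality of the cost yields the non-concentration properties needed later. A growth lemma makes it unnecessary to bound the remainder from below.

In Section \ref{sums} we treat one block by a fourth moment estimate. It rests on the biorthogonality argument of Fefferman \cite{Fe} and C\'ordoba, which Seeger and Ziesler \cite{SZ} extended to rough convex curves. In Section \ref{bounds} we treat the isolated pieces, using subharmonicity and a second moment estimate, and combine the bounds.

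Throughout, $c$, $C$ and the constants implied by $\lesssim$, $\approx$ and $O(\cdot)$ are absolute. We write $|B|$ for area and $B^\circ$ for the polar set.

\section{Preliminaries}\label{prelim}

For $p\in K$ let $M(p)=(\overline K-p)\cap(p-\overline K)$, and let $|\cdot|_p$ be the norm with unit ball $M(p)$. If $q\in K$ and $t=|q-p|_p$, convexity gives
\begin{equation}\label{slow}
M(q)\subset(1+t)M(p),\qquad\text{and}\qquad (1-t)M(p)\subset M(q)\ \text{ if }t<1 .
\end{equation}
A \emph{direction} is a primitive vector $v\in\Z^2$, taken up to sign. The lattice lines parallel to $v$ are called \emph{rows}. Put
$$w(p)=\#(M(p)\cap\Z^2),\qquad a_p(v)=1/|v|_p,\qquad \eta_p(v)=\max_{z\in M(p)}|\det(v,z)| .$$
Thus $a_p(v)$ is the distance, in units of $v$, from $p$ to the nearer end of the chord $K\cap(p+\R v)$. Slicing $M(p)$ parallel to $v$ gives
\begin{equation}\label{rows}
|M(p)|\approx a_p(v)\eta_p(v),\qquad w(p)\lesssim(1+a_p(v))(1+\eta_p(v)),
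\end{equation}
and the last two quantities are comparable if $a_p(v)\ge1$. For a symmetric convex body $B$, let $\ell_1(B)\ge\ell_2(B)$ be the reciprocals of its successive minima. We use the lattice point counts of Claim \ref{lattice} (see Appendix) without further comment.

\subsection{The pieces}

Choose a maximal family $\{k_j\}_{j\in J}\subset A$ such that the sets $k_j+\frac1{20}M(k_j)$ are disjoint. We call the indices $j$ \emph{pieces}, and write $M_j$, $|\cdot|_j$, $w_j$, $a_j$, $\eta_j$ for the objects attached to $k_j$. For $J'\subset J$ put $w(J')=\sum_{j\in J'}w_j$. By \eqref{slow} and maximality, the \emph{cells}
$$P_j=\Z^2\cap(k_j+\tfrac14M_j)$$
cover $A$, and $\#P_j\approx w_j$. By \eqref{slow} and a comparison of areas, the sets $k_j+\frac12M_j$ have bounded overlap.

By John's theorem there is a centered ellipse $\mathcal E_j$ with $\mathcal E_j\subset M_j\subset\sqrt2\,\mathcal E_j$. Let $\chi_j\ge0$ be an affine image of a fixed smooth bump, equal to $1$ on $k_j+\frac{\sqrt2}4\mathcal E_j$ and supported in $k_j+\frac12\mathcal E_j$. Put $\phi_j=\chi_j\,\zeta(\sum_i\chi_i)$, where $\zeta>0$ is a fixed smooth function with $\zeta(t)=1/t$ for $t\ge1$. Then $\sum_j\phi_j=\mathbf 1_A$ on $\Z^2$, and $\phi_j\gtrsim1$ on $P_j$. By \eqref{slow}, the derivatives of $\phi_j$ of order at most two along vectors of $M_j$ are $O(1)$. We have
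$$D=\sum_{j\in J}D_j,\qquad D_j(x)=\sum_{k\in\Z^2}\phi_j(k)e(k\cdot x).$$

\begin{lemma}\label{weighted}
Let $v_1,v_2$ be a basis of $\Z^2$ and let $s_1,s_2\ge0$. Let $f=\sum\alpha_jD_j$, where $s_1v_1,s_2v_2\in M_j$ whenever $\alpha_j\ne0$. Then
$$\int_{\T^2}\prod_{r=1}^2(1+s_r\di{v_r\cdot x})^2\,|f|^2\,dx\lesssim\sum|\alpha_j|^2w_j,\qquad
\|f\|_1^2\lesssim\frac{\sum|\alpha_j|^2w_j}{(1+s_1)(1+s_2)} .$$
In particular $\|D_j\|_1\lesssim1$.
\end{lemma}

\begin{proof}
Multiplying $f$ by $s_r(1-e(v_r\cdot x))$ replaces each $\phi_j$ by $s_r$ times its difference along $v_r$. After doing this for one or both values of $r$, we get a bounded function supported in at most four lattice translates of $k_j+\frac12M_j$. Parseval's identity and bounded overlap give the first inequality. The second follows by Cauchy--Schwarz. For the last statement use the basis of Claim \ref{lattice} for $M_j$.
\end{proof}

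We write $j\prec i$ if $|k_j-k_i|_i\le C_1$. Here $C_1\ge32$ is an absolute constant, large enough for the proof of Claim \ref{parents}.

\begin{lemma}\label{shadow}
Fix $i\in J$.
\begin{enumerate}
\item[(a)] The pieces $j\prec i$ have total weight $O(w_i)$.
\item[(b)] If $a_i(v)\ge1$ and $s\ge1$, the pieces $j\prec i$ with $a_j(v)<s$ have total weight $O(sw_i/a_i(v))$.
\item[(c)] If $0<\delta\le1$, one can remove $O(\delta^{-2})$ of the pieces $j\prec i$ so that the rest have total weight $O(\delta w_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{slow} these cells lie in $k_i+CM_i$, which gives (a). By \eqref{rows} this set meets $O(w_i/a_i(v))$ rows. In each row, the cells in (b) lie within $2s$ of an end of the chord of $K$. This gives (b).

For (c), let $v_r,\ell_r$ be as in Claim \ref{lattice} for $M_i$. By (b), the pieces that satisfy $a_j(v_r)<\delta\ell_r$ for some $r$ with $\delta\ell_r\ge1$ have total weight $O(\delta w_i)$. Every other piece has $w_j\gtrsim(1+\delta\ell_1)(1+\delta\ell_2)\gtrsim\delta^2w_i$. By (a) there are $O(\delta^{-2})$ of these.
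\end{proof}

\subsection{The dual ellipses}

By John's theorem there are a point $\xi_j$ and a centered ellipse $E_j$ with
$$\xi_j+E_j\subset(K-k_j)^\circ\subset\xi_j+2E_j .$$
The middle set contains the origin, so $\xi_j\in2E_j$. Since $M_j^\circ$ is the convex hull of $\pm(K-k_j)^\circ$, we get $E_j\subset M_j^\circ\subset4E_j$. Put
$$T_j=\xi_j+\tfrac12E_j,\qquad T_j^+=\xi_j+\tfrac34E_j .$$
These are subsets of $M_j^\circ$ of area $\approx1/|M_j|$. If $x\in T_j^+$, then $x+\frac14E_j\subset(K-k_j)^\circ$, and hence
\begin{equation}\label{tile}
x\cdot(p-k_j)\le1-\tfrac1{16}|p-k_j|_j\qquad(x\in T_j^+,\ p\in K).
\end{equation}

\begin{lemma}\label{ray}
For every $\mu>0$, a ray from the origin meets $O(1)$ of the sets $T_j^+$ with $\mu\le w_j<2\mu$. In particular these sets have bounded overlap.
\end{lemma}

\begin{proof}
Pick a point of the ray in each set that it meets, and let $x\in T_i^+$ be the one closest to the origin. For any other such $j$, either $x=0$ or $tx\in T_j^+$ for some $t\ge1$. In both cases $x\cdot(k_i-k_j)\le1$. Adding \eqref{tile} for $i$, with $p=k_j$, gives $|k_j-k_i|_i\le32$. Now apply Lemma \ref{shadow}(a).
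\end{proof}

\section{An extremal problem}\label{extremal}

An \emph{arrangement} gives each piece $j$ one of the following labels: the symbol $*$, allowed if $\ell_2(M_j)\ge1$; a direction $v$, allowed if $a_j(v)\ge1$; or the symbol $0$, always allowed. Let $J_*$ and $J_0$ be the sets of pieces labeled $*$ and $0$. For $\ell=1,2,4,\ldots$ let $J_{v,\ell}$ be the set of pieces labeled $v$ with $\ell\le a_j(v)<2\ell$, and put
$$\lambda_{v,\ell}=\big(\ell\,w(J_{v,\ell})\big)^{1/2}.$$
The non-empty sets $J_{v,\ell}$ are called \emph{blocks}. For $\Lambda\ge1$ define
\begin{equation}\label{cost}
F(\Lambda)=\min\Big\{\#J_*+\sum_{v,\ell}\frac{\lambda_{v,\ell}}{\ell}+\frac{w(J_0)}\Lambda\Big\},
\end{equation}
the minimum being over all arrangements. Every block contributes at least $1$. The function $F$ is continuous and non-increasing, and $F(1)\ge1$.

Subadditivity of the square root gives two rules for adding pieces to a partial arrangement.
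\begin{enumerate}
\item[(R1)] One piece can be added at a cost $O(1)$. Indeed, use $*$ if $\ell_2(M_j)\ge1$, and $0$ if $\ell_1(M_j)<1$. In the remaining case $w_j\approx\ell_1(M_j)$, and we use the direction that attains $\ell_1(M_j)$.
\item[(R2)] A set $J'$ of pieces with $a_j(v)\ge s\ge1$ can be added, with label $v$, at a cost $O((w(J')/s)^{1/2})$.
\end{enumerate}

\begin{claim}\label{optimal}
We have $N(K)\lesssim F(\Lambda)+(\Lambda F(\Lambda))^{1/2}$. Moreover, an arrangement attaining $F(\Lambda)$ has the following properties.
\begin{enumerate}
\item[(a)] If $j\in J_*$, then $w_j\ge\Lambda$. For $s\ge1$, the number of $j\in J_*$ with $w_j<2\mu$ and $a_j(v)\ge s$ is $O(\mu/s)$.
\item[(b)] Every block has $\lambda_{v,\ell}\ge\Lambda$, and its pieces have $w_j\lesssim\lambda_{v,\ell}$. The sum of $1/\ell$ over all blocks is at most $F(\Lambda)/\Lambda$.
\end{enumerate}
\end{claim}

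\begin{proof}
Take an arrangement attaining $F(\Lambda)$. For $j\in J_*$, cover $P_j$ by the admissible ellipse $k_j+\frac{\sqrt2}4\mathcal E_j$. By \eqref{rows}, the cells of a block can be covered by $O(w(J_{v,\ell})/\ell)$ translates of the segment $[-\ell v/4,\ell v/4]$, centered at points of these cells. The doubles of these segments lie in $K$, so we can thicken the segments to translates of one admissible ellipse. Cover the remaining $O(w(J_0))$ points by equal small discs. This bounds $N(K)$.

The two lower bounds by $\Lambda$ hold because relabeling a piece or a block by $0$ cannot lower the cost. If $n$ pieces are as in the second part of (a), then (R2) and minimality give $n\lesssim(n\mu/s)^{1/2}$. Removing $j$ from a block saves at least $w_j/(2\lambda_{v,\ell})$, and this is $O(1)$ by (R1). The last statement follows from $1/\ell\le\lambda_{v,\ell}/(\ell\Lambda)$.
\end{proof}

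Trivially $F(\Lambda)\le RF(R\Lambda)$ for $R\ge1$. We need a smaller power of $R$.

\begin{lemma}\label{growth}
There is $c_0>0$ such that, if $R,\Lambda\ge1$ and $F(R\Lambda)\le c_0\Lambda$, then
$$F(\Lambda)\lesssim R^{2/3}\big(1+F(R\Lambda)\big).$$
\end{lemma}

For the proof, fix an arrangement attaining $F'=F(R\Lambda)$, and call the pieces outside $J_0$ \emph{active}. By Claim \ref{optimal}, every block has $\ell\ge R/c_0$, and every active piece has $w_j\ge1/c_0$. We take $c_0$ small, so these numbers are large.

\begin{claim}\label{parents}
There is a set $U\subset J_0$ such that every $j\in J_0$ satisfies $j\prec u$ for some $u\in U$. It is the disjoint union of a set $U_*$ and of sets $U_{v,\ell}$, one for each block, with
$$\#U_*\lesssim1+F',\qquad w(U_{v,\ell})\lesssim w(J_{v,\ell}),\qquad a_u(v)\gtrsim\ell\ \text{ for }u\in U_{v,\ell}.$$
\end{claim}

\begin{proof}
Assign to each point of $A$ a piece whose cell contains it, assigning $j$ to $k_j$. By John's theorem there is $o\in K$ with $K\subset o+2M(o)$. Given $j\in J_0$, we construct a chain of lattice points that ends at $k=k_j$.

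Let $p_r=k+2^{-r}(o-k)$ for $r\ge0$. By convexity and \eqref{slow},
$$|k-p_r|_{p_r}\le2,\qquad \tfrac12M(p_r)\subset M(p_{r+1})\subset2M(p_r).$$
For $r=0,1,\ldots$, as long as $\ell_2(M(p_r))\ge4$, choose a lattice point $q_r$ with $|q_r-p_r|_{p_r}\le\frac14$. If $k$ is such a point, choose it and stop.

If we do not stop in this way, let $p$ be the first $p_r$ with $\ell_2(M(p_r))<4$. Let $v$ attain $s=\ell_1(M(p))$. Then $\eta_p(v)\lesssim1$ by \eqref{rows}, and $a_k(v)\le3s$ by \eqref{slow}. Let $I=K\cap(k+\R v)$ have length $|I|$ in units of $v$. In a closed half of $I$ containing $k$, take the lattice point $q'$ with the largest $a_{q'}(v)$ not exceeding $3s$. Let the chain \emph{jump} to $q'$, or begin there if $p=o$, and then run through consecutive lattice points of $I$ to $k$. Every point $q$ of this part has $|q-p|_p\le5$, and so $\eta_q(v)\lesssim1$.

All points $q$ of the chain satisfy $|k-q|_q\le3$. Among the pieces assigned to them, let $u$ be the first that is not active. Then $j\prec u$. If $u$ belongs to the initial point of the chain, there are $O(1)$ possibilities for it, and we put it in $U_*$. (When $p=o$, note that $K$ meets $O(1)$ rows.) Otherwise $u$ is preceded by an active piece $i$. There are three cases.

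\emph{The step is not the jump.} Then $u\prec i$, and $M_u$ and $M_i$ are comparable. For a step along $I$, this holds because $w_i$ is large and $\eta_i(v)\lesssim1$, so that $a_i(v)$ is large.

\emph{The step is the jump and $|I|\ge cs$}, where $c$ is a small constant. Again $u\prec i$. Since $M_i$ is comparable to $M(p)$, we have $w_i\approx a_i(v)\approx s$, and this number is large. Every other direction $v'$ has $a_i(v')\le\eta_i(v)\lesssim1$. So $v$ is determined by $i$, and if $i$ lies in a block, that block has direction $v$. Also $a_u(v)\gtrsim s$.

In these two cases $w_u\gtrsim w_i$, and $a_u(v)\gtrsim\ell$ if $i\in J_{v,\ell}$. Put $u$ in $U_*$ if $i\in J_*$, and in $U_{v,\ell}$ if $i\in J_{v,\ell}$. Lemma \ref{shadow}(a) gives the required bounds for these $u$.

\emph{The step is the jump and $|I|<cs$.} The length of the chords of $K$ parallel to $v$ is a concave function of their height. It is at least $2s$ at $p$, which is $O(1)$ rows away from $I$. For small $c$ the next row beyond $I$ therefore misses $K$. Thus $I$ lies in one of the two extreme rows, and $q'$ is one of its two central lattice points. As in the previous case, $v$ is the direction of a block or is determined by a piece of $J_*$. So there are at most $4F'$ such $u$, and we put them in $U_*$.

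Finally, delete repetitions to make the sets disjoint.
\end{proof}

\begin{proof}[Proof of Lemma \ref{growth}]
Put $\delta=R^{-1/3}$. Keep the labels of the active pieces, and relabel $J_0$ as follows. For each $u\in U_*$, apply (R1) to the $O(\delta^{-2})$ pieces given by Lemma \ref{shadow}(c). For each block, apply (R2) to the pieces $j$ such that $a_j(v)\ge\delta\ell$ and $j\prec u$ for some $u\in U_{v,\ell}$. Here $\delta\ell\ge1$, and these pieces have total weight $O(w(J_{v,\ell}))$.

By Lemma \ref{shadow}(b) and (c), the pieces left over have total weight $\lesssim\delta w(U)\le\delta R\Lambda F'$. Label them $0$. Then
$$F(\Lambda)\lesssim\delta^{-2}(1+F')+\delta^{-1/2}F'+\delta RF',$$
which is the desired bound.
\end{proof}

\section{Exponential sums along a convex arc}\label{sums}

In this section we fix an arrangement attaining $F(\Lambda)$ and one of its blocks $J_{v,\ell}$ with $\ell\ge8$. We write
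$$n=w(J_{v,\ell})/\ell,\qquad\lambda=\lambda_{v,\ell}=\ell\sqrt n .$$
After a change of variables in $GL_2(\Z)$ we have $v=(1,0)$. We may also assume that the pieces for which $k_j$ lies in the left half of its horizontal chord carry at least half of the weight of the block. Only these pieces are used below. Let $b(y)$ be the abscissa of the left end of the chord at height $y$. The function $b$ is convex.

Let $y_j$ be the height of $k_j$, abbreviate $\eta_j=\eta_j(v)$, and put
$$Y_j=\{y\in\Z:|y-y_j|\le\eta_j/8\},\qquad H_j=\#Y_j .$$
By \eqref{rows} and Claim \ref{optimal}(b), $H_j\approx w_j/\ell\lesssim\sqrt n$ and $\sum H_j\approx n$. Each row $y\in Y_j$ contains at least $\ell/8$ points of $P_j$. The horizontal distance to the left boundary is positive and concave on $K$, so on $P_j$ it lies between $\ell/2$ and $3\ell$. It follows that the sets $Y_j$ have bounded overlap.

Call an interval \emph{flat} if on it $b$ differs from its chord by at most $7\ell$. A single point is flat, and so is a subinterval of a flat interval. Two pieces $i,j$ are \emph{linked} if some flat interval meets both $Y_i$ and $Y_j$.

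\begin{claim}\label{select}
There is a family $\mathcal J$ of these pieces, no two of them linked, with $\sum_{j\in\mathcal J}H_j\approx n$.
\end{claim}

\begin{proof}
Suppose that $y_j$ lies in a flat interval, at distance at least $s$ from both ends. Consider the line through $k_j$ parallel to the chord of $b$ over that interval. For $|y-y_j|\le s/100$, its horizontal distance to the left boundary differs from $a_j(v)$ by at most $\ell/10$. By concavity, the horizontal chords of $K$ at these heights have length at least $1.9\,a_j(v)$. So this part of the line lies in $K$, and $\eta_j\ge s/100$.

Fix $i$. Consider the longest flat interval with integer ends that starts at $\max Y_i$, and the longest that ends at $\min Y_i$. If $j$ is linked to $i$, then $Y_j$ meets $Y_i$ or one of these two intervals. If also $H_j\le H_i$, the previous paragraph shows that $Y_j$ lies within $O(H_i)$ of one of their four ends. By bounded overlap, the sum of $H_j$ over such $j$ is $O(H_i)$. Now select pieces greedily in order of decreasing $H_j$.
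\end{proof}

For $x=(x_1,x_2)\in\R\times\T$ put
$$W_j(x)=\sum_{y\in Y_j}e(b(y)x_1+yx_2),\qquad W=\sum_{j\in\mathcal J}W_j .$$
Choose $\beta_j$ with $\eta_j(\beta_j,1)\in M_j$. The horizontal distance from $k_j+t(\beta_j,1)$ to the left boundary is concave and positive for $|t|<\eta_j$, and less than $2\ell$ at $t=0$. Hence the slopes of $b$ on $Y_j$ are $\beta_j+O(\ell/\eta_j)$.

The Kusmin--Landau inequality \cite[Theorem 2.1]{GK} states that $\sum e(\varphi(y))=O(1/\tau)$ if the increments $\varphi(y+1)-\varphi(y)$ are monotone and lie in $[m+\tau,m+1-\tau]$ for an integer $m$. Together with $|W_j|\le H_j$, it gives
\begin{equation}\label{KL}
|W_j(x)|\lesssim V_j(x):=\frac{(1+\ell|x_1|)H_j}{1+H_j\di{x_2+\beta_jx_1}} .
\end{equation}

Let $\theta$ be the convolution of $(\sin\pi t/\pi t)^{12}$ with $(1+t^2)^{-6}$, and let $\rho(t)=\theta(t)\sin^2\pi t$. Then $\theta(t)\approx(1+|t|)^{-12}$, and $\widehat\rho$ is supported in $[-7,7]$. On $\R\times\T$ we use the measure $d\nu=\ell\rho(\ell x_1)\,dx$, whose total mass is an absolute constant.

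\begin{lemma}\label{fourth}
We have
$$\int|W|^4\,d\nu\lesssim\int\Big(\sum_{j\in\mathcal J}V_j^2\Big)^2d\nu\lesssim n^2 .$$
\end{lemma}

\begin{proof}
Expand $|W|^4$. A term can have non-zero integral only if its four heights, written in increasing order $z_1\le z_2\le z_3\le z_4$, satisfy
$$z_2-z_1=z_4-z_3,\qquad b(z_1)+b(z_4)-b(z_2)-b(z_3)\le7\ell ,$$
with $\{z_1,z_4\}$ coming from one of $W^2$, $\overline W{}^2$ and $\{z_2,z_3\}$ from the other. The slope of the chord over $[z_3,z_4]$ is at least the left derivative of $b$ at $z_2$. Hence, on $[z_1,z_2]$, the chord of $b$ lies at most $7\ell$ above the left tangent at $z_2$. So $[z_1,z_2]$ is flat, and similarly $[z_3,z_4]$ is flat. By Claim \ref{select}, $z_1,z_2$ belong to the same piece, and so do $z_3,z_4$. Therefore
$$\int|W|^4\,d\nu\le2\sum_{i,j}\int|W_iW_j|^2\,d\nu ,$$
and \eqref{KL} gives the first inequality.

For the second, let $H_j\le H_i$, $t=\ell x_1$ and $\alpha=|\beta_i-\beta_j|/\ell$. Then
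$$\int_\T V_i^2V_j^2\,dx_2\lesssim(1+|t|)^4\frac{H_iH_j^2}{(1+H_j\di{\alpha t})^2}.$$
We integrate against $\rho(t)\,dt$, using $(1+|t|)^4\rho(t)\lesssim\min(1,t^2)(1+|t|)^{-8}$. The range $|\alpha t|\le\frac12$ contributes $O(H_iH_j^2(1+H_j\alpha)^{-2})$. For an integer $m\ne0$, the range $|\alpha t-m|\le\frac12$ contributes $O(H_iH_j\alpha^{-1}(1+|m|/\alpha)^{-8})$. Thus
\begin{equation}\label{pair}
\int V_i^2V_j^2\,d\nu\lesssim H_iH_j+\frac{H_iH_j^2}{(1+H_j|\beta_i-\beta_j|/\ell)^2}.
\end{equation}
The first terms sum to $O(n^2)$, and so do the second terms with $H_j=1$.

Now consider the pieces with $2\le H\le H_j<2H$ and $|\beta_j-\beta|\le\ell/H$, for given $H$ and $\beta$. They have $\eta_j\approx H$ and $w_j\approx|M_j|\approx\ell H$. Their ellipses $T_j$ have area $\approx1/(\ell H)$ and lie in
$$\{|x_1|\le1/\ell,\ |x_2+\beta x_1|\le C/H\}.$$
By Lemma \ref{ray} there are $O(1)$ such pieces. Summing over $\beta\in(\ell/H)\Z$ and over dyadic $H\le H_i$, we see that the remaining terms in \eqref{pair} add up to $O(\sum_iH_i^3)$. This is $O(n^2)$, because $H_i\lesssim\sqrt n$.
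\end{proof}

Let $D_{v,\ell'}=\sum_{j\in J_{v,\ell'}}D_j$ and $D_v=\sum_{\ell'}D_{v,\ell'}$. Put $\omega(r)=\max(r^{1/4},r^{5/4})$. We call the block $J_{v,\ell}$ \emph{dominant} if
$$\lambda_{v,\ell'}\le\omega(\ell'/\ell)\,\lambda_{v,\ell}\qquad\text{for all }\ell' .$$

\begin{proposition}\label{strip}
Suppose that the block is dominant. Then each of the functions $|D_v|$ and $G$ is at least $c\lambda$ on some subset of measure at least $c/\ell$ of
$$S_{v,\ell}=\{x\in\T^2:C^{-1}\le\ell\di{v\cdot x}\le C\}.$$
\end{proposition}

\begin{proof}
Since $\ell$ is an integer, the image of $\nu$ in $\T^2$ has density
\begin{equation}\label{density}
\lesssim\ell\min(1,\ell\di{x_1})^2(1+\ell\di{x_1})^{-12}.
\end{equation}
It is therefore enough to find sets of $\nu$-measure $\gtrsim1$ on which the two bounds hold.

Fix a smooth $\chi\ge0$ supported in $[0,4]$ and equal to $1$ on $[\frac12,3]$. Put $\gamma(s)=\chi(s)-2\chi(s+4)+\chi(s+8)$. Then $\gamma=\chi$ on $[0,\infty)$. Also $\widehat\gamma(t)=(1-e(4t))^2\widehat\chi(t)$, so $|\widehat\gamma|\lesssim\rho$. Let $\Phi\ge0$ denote the coefficients of $D_v$, and let $Y=\bigcup_{j\in\mathcal J}Y_j$. Then
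$$\int_{\R\times\T}D_v\,\overline W\,\widehat\gamma(\ell x_1)\,\ell\,dx
=\sum_{y\in Y}\sum_{m\in\Z}\Phi(m,y)\,\gamma\Big(\frac{m-b(y)}\ell\Big)\gtrsim\ell n ,$$
because all terms are non-negative and each row contributes $\gtrsim\ell$. Hence
\begin{equation}\label{test}
\int|D_v||W|\,d\nu\gtrsim\lambda\sqrt n .
\end{equation}

Next we bound $D_v$ in $L^2(\nu)$. For $\ell'\ge\ell$, \eqref{density} and Lemma \ref{weighted} give
$$\|D_{v,\ell'}\|_{L^2(\nu)}\lesssim(\ell/\ell')^{3/2}\lambda_{v,\ell'} .$$
For $\ell'\le\ell$, note that $D_{v,\ell'}$ has $O(w(J_{v,\ell'}))$ non-zero coefficients, with $O(\ell')$ in each row. Parseval's identity in $x_2$ gives $\int_\T|D_{v,\ell'}|^2dx_2\lesssim\lambda_{v,\ell'}^2$ for every $x_1$. Since the block is dominant, summing over $\ell'$ gives $\|D_v\|_{L^2(\nu)}\lesssim\lambda$.

By H\"older's inequality and Lemma \ref{fourth}, the left side of \eqref{test} is at most
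$$C\lambda\sqrt n\,\big(c+\nu\{|D_v|\ge c\lambda\}^{1/4}\big).$$
Taking $c$ small proves the statement for $D_v$.

For $k\in P_j$ we have $Q_k\subset\frac54M_j$ and $\#Q_k\approx w_j$. If $\pi:\R^2\to\T^2$ is the quotient map, it follows that
\begin{equation}\label{Glow}
G^2\gtrsim\sum_{j\in J}w_j^2\,\mathbf 1_{\pi(M_j^\circ/10)} .
\end{equation}
For $j\in\mathcal J$ we have $M_j\subset\{sv+t(\beta_j,1):|s|\le4\ell,\ |t|\le\eta_j\}$. Hence $G^2\gtrsim\ell^2\Theta$, where
$$\Theta=\sum_{j\in\mathcal J}H_j^2\,\mathbf 1\{|x_1|\le c/\ell,\ \di{x_2+\beta_jx_1}\le c/H_j\}.$$
Now $\int\Theta\,d\nu\gtrsim n$. Since $\Theta\lesssim\sum V_j^2$, Lemma \ref{fourth} gives $\int\Theta^2d\nu\lesssim n^2$. By Cauchy--Schwarz, $\Theta\gtrsim n$ on a set of $\nu$-measure $\gtrsim1$.
\end{proof}

\section{Bounds for the Lebesgue constant}\label{bounds}

\subsection{The upper bounds}

\begin{proposition}\label{upper}
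We have $L(K)\lesssim N(K)$ and $\|G\|_1\lesssim N(K)$.
\end{proposition}

\begin{proof}
Take an admissible covering whose $i$-th class consists of $n_i$ translates of a centered ellipse $\mathcal O_i$, and put $m_i=\#(\mathcal O_i\cap\Z^2)$. Partition $A$ into sets $A_i$ covered by the respective classes. Then $\#A_i\lesssim n_im_i$, and $k+\mathcal O_i\subset K$ for $k\in A_i$.

Let $\alpha_{ij}=\#(A_i\cap P_j)/\#P_j$. Then
$$\sum_i\alpha_{ij}=1,\qquad\sum_j\alpha_{ij}^2w_j\lesssim\#A_i ,$$
and $\frac45\mathcal O_i\subset M_j$ whenever $\alpha_{ij}\ne0$. Lemma \ref{weighted}, with the basis of Claim \ref{lattice} for $\mathcal O_i$, gives $\|\sum_j\alpha_{ij}D_j\|_1\lesssim\sqrt{n_i}$. Summing over $i$ bounds $L(K)$.

For a finite non-empty $Q\subset\Z^2$, Parseval's identity shows that the set where $\di{m\cdot x}\le\frac18$ for all $m\in Q$ has measure at most $2/\#Q$. So the part of $G^2$ coming from $A_i$ has integral at most $2\#A_i$. Since $\mathcal O_i\cap\Z^2\subset Q_k$ for $k\in A_i$, its support has measure at most $2/m_i$. By Cauchy--Schwarz its square root has integral $O(\sqrt{n_i})$. Sum over $i$ again.
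\end{proof}

\subsection{The bound for the isolated pieces}

\begin{proposition}\label{isolated}
If $F(\Lambda)\le\Lambda$, then an arrangement attaining $F(\Lambda)$ has $\#J_*\lesssim L(K)$ and $\#J_*\lesssim\|G\|_1$.
\end{proposition}

For dyadic $\mu$ let $\mathcal F=\mathcal F_\mu$ be the set of $j\in J_*$ with $\mu\le w_j<2\mu$. These pieces have $|M_j|\approx\mu$ and $|T_j|\approx1/\mu$. By Claim \ref{optimal}(a), $\#\mathcal F\le2\mu$. We need two claims.

\begin{claim}\label{jensen}
There is $c_1>0$ such that $u_\mu=\log^+(|D|/(c_1\mu))$ satisfies $\int_{T_j}u_\mu\gtrsim1/\mu$ for all $j\in\mathcal F$.
\end{claim}

\begin{proof}
Fix $x\in\xi_j+\frac14E_j$, and let $g(z)=\sum_{k\in A}e(z\,x\cdot(k_j-k))$. For real $t$ we have $|g(t)|=|D(tx)|$. For $0<s\le1$, \eqref{tile} gives
$$|g(t+is)|\lesssim\sum_{k\in\Z^2}e^{-cs|k-k_j|_j}\lesssim\mu s^{-2}.$$
At $z=i/2$ all terms are positive, and those with $k\in P_j$ are $\gtrsim1$. So $g(i/2)\gtrsim\mu$.

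Apply the sub-mean value inequality to $\log(|g|/\mu)$, at the point $i/2$ of the trapezoid with vertices $1$, $1.1$, $1.1+i$, $-2+i$. Its harmonic measure $\sigma$ has bounded density with respect to arc length, by comparison with half-planes. The three sides off the real axis therefore contribute at most $C$. Thus
$$\int_{[1,1.1]}\log(|g|/\mu)\,d\sigma\ge-C .$$
Since $\sigma([1,1.1])$ is a positive constant, for small $c_1$ this gives $\int_1^{1.1}u_\mu(tx)\,dt\gtrsim1$. As $\xi_j\in2E_j$, the points $tx$ lie in $T_j$. Now integrate in $x$.
\end{proof}

\begin{claim}\label{overlap}
We have
$$\sum_{i,j\in\mathcal F}\ \sum_{m\in\Z^2}|T_i\cap(T_j+m)|\lesssim\#\mathcal F/\mu .$$
\end{claim}

\begin{proof}
Lemma \ref{ray} handles $m=0$. For the other terms we may, by symmetry, fix $i$ and sum only over those $j$ for which the Euclidean inradius of $M_j$ is at least that of $M_i$. We show that this sum is $O(1/\mu)$.

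Put $B=M_i\cap M_j$, and let $v_r,\ell_r$ be as in Claim \ref{lattice} for $B$. By Claim \ref{area}, each term is $O(\ell_1\ell_2/\mu^2)$. A term vanishes unless $m\in M_i^\circ+M_j^\circ\subset2B^\circ$, and then $|m\cdot v_r|\le2/\ell_r$ for $r=1,2$. So if $\ell_2>2$, there is no term with $m\ne0$. If $\ell_2\le2$ and $\ell_1\le6$, there are $O(1/(\ell_1\ell_2))$ terms, and these $j$ contribute $O(\#\mathcal F/\mu^2)=O(1/\mu)$ in all.

Call $j$ \emph{resonant} if $\ell_2\le2$ and $\ell_1>6$. In this case $m\cdot v_1=0$ and there are $O(1/\ell_2)$ terms. So $j$ contributes $O(\ell_1/\mu^2)$, where $\ell_1\le a_i(v_1)$.

The direction $v_1$ is the same for all resonant $j$. To see this, let $r$ be the inradius of $M_i$, and choose orthonormal coordinates in which $M_i\subset\{|z_2|\le r\}$. Each $B$ contains the disc of radius $r$. If $B$ meets the first axis in $[-d,d]$, then $B$ contains the rhombus with vertices $(\pm d,0)$, $(0,\pm r)$. It also lies in $[-2d,2d]\times[-r,r]$, as one sees by averaging $(z_1,z_2)\in B$ with $(0,-z_2)$. So any two such sets can be named $B,B'$ with $B'\subset3B$. If both are resonant, $B$ contains multiples greater than $2$ of both first directions. These directions must coincide, since $\ell_2(B)\le2$.

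Call the common direction $v$, and put $s=a_i(v)\lesssim\mu$. Each resonant $j$ contributes $O(s/\mu^2)$. By Claim \ref{optimal}(a), only $O(\mu/s)$ of them have $a_j(v)\ge s/16$. Suppose that $a_j(v)<s/16$ and that $j$ contributes. Since $m\cdot v=0$, there is $x\in T_j$ with $|x\cdot v|\le1/s$. The maximum of $z\cdot v$ over $z\in\frac14E_j$ is at least $1/(16a_j(v))>1/s$. Hence $T_j^+$ meets the line $v^\perp$, and by Lemma \ref{ray} there are $O(1)$ such $j$. The resonant pieces thus contribute $O(1/\mu)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{isolated}]
Let $X(x)=\sum_{j\in\mathcal F}\sum_m\mathbf 1_{T_j}(x+m)$. Claim \ref{overlap} says that $\|X\|_{L^2(\T^2)}^2\lesssim\#\mathcal F/\mu$. By Claim \ref{jensen},
$$\#\mathcal F/\mu\lesssim\int_{\T^2}u_\mu X\lesssim\|u_\mu\|_2\,(\#\mathcal F/\mu)^{1/2}.$$
So $\#\mathcal F_\mu\lesssim\mu\|u_\mu\|_2^2$. Since $\sum_\mu\mu\,u_\mu^2\lesssim|D|$ pointwise, we get $\#J_*\lesssim L(K)$.

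Now form $X$ with $T_j/10$ in place of $T_j$. The same $L^2$ bound holds, by the terms $m\in10\Z^2$ of Claim \ref{overlap}, and $\int X\approx\#\mathcal F/\mu$. So the set where $X>0$ has measure $\gtrsim\#\mathcal F/\mu$. On this set $G\gtrsim\mu$, by \eqref{Glow}. Hence $\#\mathcal F_\mu\lesssim\mu|\{G\ge c\mu\}|$, and we sum over $\mu$.
\end{proof}

\subsection{Proof of the Main Theorem}

Let $\mathcal L$ denote either $L(K)$ or $\|G\|_1$. By Proposition \ref{upper}, it remains to show that $N(K)\lesssim\mathcal L$. Note that $\mathcal L\ge1$. Indeed $D$ has a coefficient equal to $1$, and $Q_k=\{0\}$ at a vertex of the convex hull of $A$.

Let $R$ be a large constant, and let $\varepsilon>0$ be small in terms of $R$. Until the last paragraph, implied constants depend on neither. Choose $\Lambda\ge1$ with $F(\Lambda)=\varepsilon\Lambda$, and fix an arrangement attaining $F(\Lambda)$. By Claim \ref{optimal}(b),
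\begin{equation}\label{thin}
\sum_{\text{blocks}}\frac1\ell\le\varepsilon .
\end{equation}
In particular every block has $\ell\ge8$.

\subsubsection{Reduction to dominant blocks}
Put $\Psi(t)=\min(t,t^2/(R\Lambda))$. To bound $F(R\Lambda)$, we either keep each block or relabel it by $0$, whichever is cheaper. With Proposition \ref{isolated} this gives
\begin{equation}\label{compare}
F(R\Lambda)\lesssim\mathcal L+\frac{F(\Lambda)}R+\Sigma,\qquad\Sigma=\sum_{v,\ell}\frac{\Psi(\lambda_{v,\ell})}\ell .
\end{equation}

Given a block $J_{v,\ell'}$, choose $\ell$ to maximize $\lambda_{v,\ell}/\omega(\ell/\ell')$. Since $\omega$ is submultiplicative, $J_{v,\ell}$ is dominant. If $\ell'=r\ell$ with $r\ge1$, then $\lambda_{v,\ell'}\le r^{1/4}\lambda_{v,\ell}$. If $\ell'=\ell/r$ with $r\ge1$, then $\lambda_{v,\ell'}\le r^{-5/4}\lambda_{v,\ell}$. In both cases
$$\Psi(\lambda_{v,\ell'})/\ell'\le r^{-1/4}\,\Psi(\lambda_{v,\ell})/\ell .$$
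So, up to a constant factor, we may restrict $\Sigma$ to the dominant blocks.

\subsubsection{Separating the directions}
For each block let $S^*_{v,\ell}=\{\ell\di{v\cdot x}\le R^2\}$. For large $R$ it contains $S_{v,\ell}$. If $v\ne v'$, the map $x\mapsto(v\cdot x,v'\cdot x)$ preserves the measure of $\T^2$. By \eqref{thin}, the strips $S^*_{v',\ell'}$ with $v'\ne v$ therefore cover a part of $S_{v,\ell}$ of measure $O(R^2\varepsilon/\ell)$.

For each dominant block, remove this part from the set given by Proposition \ref{strip}, taken for $D_v$ or for $G$ according to the choice of $\mathcal L$. If $\varepsilon$ is small, the remaining set $Z_{v,\ell}$ has measure $\gtrsim1/\ell$. Sets $Z_{v,\ell}$ with different $v$ are disjoint, and those with the same $v$ have bounded overlap.

If $\mathcal L=\|G\|_1$, then $\Psi(\lambda_{v,\ell})\lesssim G$ on $Z_{v,\ell}$, and so $\Sigma\lesssim\mathcal L$.

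If $\mathcal L=L(K)$, put
$$D_*=\sum_{j\in J_*}D_j,\qquad D_0=\sum_{j\in J_0}D_j,\qquad \Delta=\sum_{v,\ell}|D_{v,\ell}|\,\mathbf 1_{\T^2\setminus S^*_{v,\ell}} .$$
Lemma \ref{weighted}, Proposition \ref{isolated} and Cauchy--Schwarz give
$$\|D_*\|_1\lesssim\mathcal L,\qquad\|D_0\|_2^2\lesssim\Lambda F(\Lambda),\qquad\|\Delta\|_1\lesssim\sum_{v,\ell}\frac{\lambda_{v,\ell}}{R\ell}\le\frac{F(\Lambda)}R .$$
On $Z_{v,\ell}$ we have $\lambda_{v,\ell}\lesssim|D_v|\le|D|+|D_*|+\Delta+|D_0|$. Hence
$$\Sigma\lesssim\int_{\T^2}\Big(|D|+|D_*|+\Delta+\frac{|D_0|^2}{R\Lambda}\Big)\lesssim\mathcal L+\frac{F(\Lambda)}R .$$

\subsubsection{Conclusion}
In both cases \eqref{compare} becomes $F(R\Lambda)\lesssim\mathcal L+F(\Lambda)/R$. Since $F(R\Lambda)\le\varepsilon\Lambda$, Lemma \ref{growth} applies when $\varepsilon\le c_0$. It gives
$$F(\Lambda)\le CR^{2/3}\mathcal L+CR^{-1/3}F(\Lambda).$$
Fix $R$ so large that the last term can be absorbed, and then fix $\varepsilon$. We obtain $\varepsilon\Lambda=F(\Lambda)\lesssim\mathcal L$, and Claim \ref{optimal} yields $N(K)\lesssim\mathcal L$. \qed

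\section{Appendix}

We record two standard facts about planar convex bodies symmetric about the origin.

\begin{claim}\label{lattice}
Let $B$ be such a body and $\ell_r=\ell_r(B)$. There is a basis $v_1,v_2$ of $\Z^2$ with $\ell_rv_r\in\partial B$ and
$$B\subset\{t_1v_1+t_2v_2:|t_r|\le2\ell_r\}.$$
Consequently $|B|\approx\ell_1\ell_2$ and $\#(B\cap\Z^2)\approx(1+\ell_1)(1+\ell_2)$. For $t\ge1$, any translate of $tB$ contains $O(t^2\,\#(B\cap\Z^2))$ lattice points. Any translate of $\ell_2^{-1}B$ contains at least one.
\end{claim}

\begin{proof}
In the plane the successive minima are attained at a basis, and Minkowski's second theorem gives $|B|\le4\ell_1\ell_2$ (see \cite{Ca}). If $z=t_1v_1+t_2v_2\in B$, then $B$ contains the convex hull of $\pm z$ and $\pm\ell_1v_1$, which has area $2\ell_1|t_2|$. So $|t_2|\le2\ell_2$, and likewise $|t_1|\le2\ell_1$. The rest follows by counting, or by rounding coordinates, in this basis.
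\end{proof}

\begin{claim}\label{area}
For two such bodies $B,B'$ and any $m\in\R^2$,
$$|B^\circ\cap(B'^\circ+m)|\lesssim\frac{|B\cap B'|}{|B|\,|B'|}.$$
\end{claim}

\begin{proof}
The set on the left lies in a translate of $2(B^\circ\cap B'^\circ)$. By John's theorem we may replace $B$ and $B'$ by ellipses. After a linear map of determinant one these have common axes, with semi-axes $s_1,s_2$ and $s_1',s_2'$. Both $|B^\circ\cap B'^\circ|$ and the right side are then comparable to $\prod_r\max(s_r,s_r')^{-1}$.
\end{proof}

\end{document}
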